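# Exact eigenvector correlations in Girko's ensemble of non-Hermitian random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlations between left and right eigenvectors are studied for non-Hermitian random matrices whose spectrum has no rotational symmetry. Two calculations are presented. The first gives the off-diagonal Chalker–Mehlig correlator of Girko's (complex elliptic) ensemble in closed form, for every matrix size $N$ and every degree of non-Hermiticity, with any number of further eigenvalues held fixed. The correlator turns out to be determined by the density of states through an explicit differential operator. This yields a bulk formula valid at all separations with exponentially small error, the limit at the spectral edge, and the crossover functions at weak non-Hermiticity. The second calculation treats matrix models with a harmonic potential at large $N$. There the bulk correlators are fixed by the exponential transform of the support of the spectrum.

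## I. Introduction

The spectrum of a non-Hermitian operator gives an incomplete account of its behavior. Sensitivity to perturbations and transient growth depend on how far the eigenvectors are from being orthogonal. Chalker and Mehlig [1,2] introduced two averages that measure this for random matrices: a density $O(z)$ of diagonal overlaps, and a correlator $O(z_1,z_2)$ of overlaps between different eigenvalues. They obtained exact determinantal expressions for Ginibre's ensemble. For Girko's ensemble, which interpolates between Ginibre's and the Gaussian unitary ensemble, they gave a perturbative result restricted to large $N$ and macroscopic separations.

Ginibre's ensemble has since been understood in detail. The density $O(z)$ was evaluated by Walters and Starr [3], and the distribution of the diagonal overlap by Bourgade and Dubach [4] and Fyodorov [5]. Akemann, Tribe, Tsareas and Zaboronski [6] found $O(z_1,z_2)$ in closed form, exhibited a determinantal structure, and conjectured that its bulk and edge limits are universal. Noda [7,8] extended their work to two other rotationally invariant ensembles. Recently, replica methods have given bulk correlators in further symmetry classes [9].

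Less is known for Girko's ensemble. The diagonal density was calculated at finite $N$ by Crumpton, Fyodorov and Würfel [10], and its edge behavior by Crumpton and Würfel [11]. For the off-diagonal correlator, the published results I know of are macroscopic expressions from large-$N$ methods [2,12,13]. An exact calculation requires planar orthogonal polynomials for an elliptic Gaussian weight multiplied by a quadratic factor. Their construction is posed as an open problem in Ref. [8].

This paper solves that problem and draws three consequences. First, $O(z_1,z_2)$ is obtained exactly, in Eqs. (17) and (19). Second, its limits follow in the bulk, at the edge, and at weak non-Hermiticity. They confirm the conjecture of Ref. [6] for Girko's ensemble, and include crossover functions that have no counterpart in Ginibre's. Third, the bulk result is extended to non-Gaussian ensembles with harmonic potentials.

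Section II fixes the notation. Section III contains the exact calculation, and Sec. IV its limits. Harmonic potentials are treated in Sec. V. The results are discussed in Sec. VI, an implication is described in Sec. VII, and Sec. VIII concludes.

## II. Formulation of the problem

### A. Ensemble and overlap densities

Girko's ensemble consists of complex $N\times N$ matrices with weight

$$P(J)\propto\exp\Big[-\frac1s\big(\mathrm{Tr}\,JJ^\dagger-\tau\,\mathrm{Re}\,\mathrm{Tr}\,J^2\big)\Big],\qquad s=1-\tau^2. \tag{1}$$

The matrix elements have unit variance. We take $0\le\tau<1$; negative $\tau$ is reached by $J\to iJ$. For biorthogonal eigenvectors let $O_{\alpha\beta}=\langle L_\alpha|L_\beta\rangle\langle R_\beta|R_\alpha\rangle$, and define

$$O(z)=\Big\langle\sum_\alpha O_{\alpha\alpha}\,\delta(z-\lambda_\alpha)\Big\rangle,\qquad O(z_1,z_2)=\Big\langle\sum_{\alpha\ne\beta}O_{\alpha\beta}\,\delta(z_1-\lambda_\alpha)\,\delta(z_2-\lambda_\beta)\Big\rangle. \tag{2}$$

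More generally, $O^{(m)}_{11}$ and $O^{(m)}_{12}$ denote the averages of $O_{\alpha_1\alpha_1}$ and $O_{\alpha_1\alpha_2}$, multiplied by $\prod_{i=1}^m\delta(z_i-\lambda_{\alpha_i})$ and summed over distinct indices. The density of states and the two-point function are $d(z)$ and $R_2(z_1,z_2)$.

### B. Hermite polynomials and the density of states

It is useful to replace $z$ and $\bar z$ by independent complex variables $x$ and $y$. Put

$$w(x,y)=\frac{e^{-[xy-\tau(x^2+y^2)/2]/s}}{\pi\sqrt s},\qquad p=\frac{y-\tau x}{s},\qquad q=\frac{x-\tau y}{s},\qquad \mathcal E(x,y)=s(N-pq), \tag{3}$$

and $w(z)=w(z,\bar z)$. The ellipse that supports the spectrum at large $N$ is $\mathcal E(z,\bar z)\ge0$.

The polynomials $H_j=(x-\tau\partial_x)^j1$ satisfy $H_j'=jH_{j-1}$ and $\int H_j\overline{H_k}\,w\,d^2z=j!\,\delta_{jk}$ [14]. The density of states is $d(z)=w(z)K(z,\bar z)$, where

$$K(x,y)=\sum_{j=0}^{N-1}\frac{H_j(x)H_j(y)}{j!}.$$

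Let $u=H_N/\sqrt{(N-1)!}$ and $v=H_{N-1}/\sqrt{(N-1)!}$. In a product such as $uv$, the first factor has argument $x$ and the second $y$. Then

$$u'=Nv,\qquad \tau v'(x)=xv(x)-u(x),\qquad (s\partial_x+\tau x-y)K=\tau\,uv-vu. \tag{4}$$

The last identity (cf. Ref. [15]) is a telescoping sum, since $(s\partial_x+\tau x)H_j=jH_{j-1}+\tau H_{j+1}$ and $yH_j=H_{j+1}+\tau jH_{j-1}$. We shall also use Mehler's formula, valid for $|\tau r|<1$:

$$\sum_{j\ge0}r^j\frac{H_j(x)H_j(y)}{j!}=\frac{1}{\sqrt{1-\tau^2r^2}}\exp\frac{rxy-\tau r^2(x^2+y^2)/2}{1-\tau^2r^2}. \tag{5}$$

## III. Girko's ensemble

### A. Reduction to a kernel

Bring $J$ to upper triangular form by a unitary transformation. Since $\mathrm{Tr}\,J^2$ involves only the eigenvalues, the elements above the diagonal are independent complex Gaussians of variance $s$. The eigenvalues have density $|\Delta(\lambda)|^2\prod_l w(\lambda_l)/(N!\,C_N)$, where $\Delta$ is the Vandermonde determinant and $C_N=\prod_{j<N}j!$. The averages over the triangular elements are those calculated in Ref. [2]:

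$$\langle O_{11}\rangle_T=\prod_{l\ge2}\Big(1+\frac{s}{|\lambda_1-\lambda_l|^2}\Big),\qquad \langle O_{12}\rangle_T=-\frac{s}{|\lambda_1-\lambda_2|^2}\prod_{l\ge3}\Big(1+\frac{s}{(\lambda_1-\lambda_l)(\bar\lambda_2-\bar\lambda_l)}\Big). \tag{6}$$

Following Ref. [6], introduce a weight with two complex parameters,

$$\Omega(\lambda)=\big[s+(\lambda-a)(\bar\lambda-b)\big]\,w(\lambda).$$

Let $Z_n=\det\big[\int\bar\lambda^i\lambda^j\,\Omega\,d^2\lambda\big]_{0\le i,j<n}$. Let $\kappa(x,y)$ be the polynomial of degree at most $N-2$ in each variable such that

$$\int G(\bar\lambda)\,\kappa(\lambda,y)\,\Omega(\lambda)\,d^2\lambda=G(y)\qquad\text{whenever }\deg G\le N-2. \tag{7}$$

Its matrix of coefficients is the inverse of the moment matrix. Hence, for $N-1$ pairs of variables, $\Delta(x)\Delta(y)=Z_{N-1}\det[\kappa(x_i,y_j)]$.

Multiply Eq. (6) by $|\Delta(\lambda)|^2\prod_l w(\lambda_l)$, and set $\lambda_1=z_1$ and $\lambda_2=z_2$. In the off-diagonal case the result is

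$$-s\,w(z_1)w(z_2)\,\Delta(z_2,\lambda_3,\dots,\lambda_N)\,\Delta(\bar z_1,\bar\lambda_3,\dots,\bar\lambda_N)\prod_{l\ge3}\Omega(\lambda_l),$$

with $(a,b)=(z_1,\bar z_2)$. In the diagonal case it is $w(z_1)|\Delta(\lambda_2,\dots,\lambda_N)|^2\prod_{l\ge2}\Omega(\lambda_l)$, with $(a,b)=(z_1,\bar z_1)$. Integrating out eigenvalues by means of Eq. (7) gives

$$O_{11}^{(m)}=\frac{Z_{N-1}}{C_N}\,w(z_1)\prod_{i=2}^m\Omega(z_i)\,\det\big[\kappa(z_i,\bar z_j)\big]_{i,j=2}^m, \tag{8}$$

$$O_{12}^{(m)}=-s\,\frac{Z_{N-1}}{C_N}\,w(z_1)w(z_2)\prod_{i=3}^m\Omega(z_i)\,\det\big[\kappa(z_i,y_j)\big]_{i,j=2}^m, \tag{9}$$

where $y_2=\bar z_1$ and $y_j=\bar z_j$ for $j\ge3$.

It remains to find $\kappa$ and $Z_{N-1}$. We take $(a,b)$ generic, so that the nonzero polynomials by which we divide do not vanish. The final expressions extend by continuity.

### B. Calculation of the kernel

#### 1. A modification of rank two

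Write $p_0,q_0,\mathcal E_0$ for the values of $p,q,\mathcal E$ at $(a,b)$, and define

$$\tilde K=K+\frac{\Gamma}{\mathcal E_0},\qquad \Gamma=uu+\tau^2N\,vv-\tau q_0\,uv-\tau p_0\,vu. \tag{10}$$

This kernel has two properties that we need. The first concerns

$$M_N(x,y)=\sum_{j<N}\big[1+s(N-1-j)\big]\frac{H_j(x)H_j(y)}{j!}=\big[1+s(N-1)-s(x-\tau\partial_x)\partial_x\big]K. \tag{11}$$

By Eq. (4), $\partial_xK=pK+(\tau uv-vu)/s$. Apply this twice, using $x-\tau p=q$, $(x-\tau\partial_x)v=u$ and $(x-\tau\partial_x)u=xu-\tau Nv$. The result is

$$s(x-\tau\partial_x)\partial_xK=(spq+\tau^2)K-uu-\tau^2N\,vv+\tau q\,uv+\tau p\,vu.$$

Since $s+\tau^2=1$, it follows that

$$M_N(a,b)=\mathcal E_0K(a,b)+\Gamma(a,b)=\mathcal E_0\tilde K(a,b). \tag{12}$$

The second property concerns the operators

$$B=x-a,\qquad \bar B=s\partial_x+\tau x-b,\qquad [\bar B,B]=s,$$

acting on polynomials in $x$. Let $\mathcal N$ be the span of $u(x)$ and $v(x)$, and let $\equiv$ denote equality modulo $B\mathcal N$. Equation (4) gives

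$$\bar Bu\equiv s(Nv-p_0u),\qquad \bar B(\tau v)\equiv s(q_0v-u).$$

Therefore $\bar B(u-\tau p_0v)\equiv\mathcal E_0v$ and $\bar B(\tau Nv-q_0u)\equiv-\mathcal E_0u$. Now

$$\Gamma=(u-\tau p_0v)\,u+\tau\,(\tau Nv-q_0u)\,v,$$

so that $\bar B\Gamma\equiv\mathcal E_0(vu-\tau uv)$. On the other hand, $\bar BK=(y-b)K+\tau uv-vu$. The terms in $u$ and $v$ cancel, leaving

$$\bar B\tilde K(x,y)\equiv(y-b)K(x,y). \tag{13}$$

#### 2. The kernel

We now show that, for all $N\ge2$,

$$(x-a)^2(y-b)^2\,\kappa(x,y)=(x-a)(y-b)K(x,y)-s\Big[\tilde K(x,y)-\frac{\tilde K(x,b)\tilde K(a,y)}{\tilde K(a,b)}\Big]. \tag{14}$$

Fix $y\ne b$ and call the right side $F(x)$. It has degree at most $N$, and $F(a)=0$. Equation (13) at $y=b$ gives $\bar B\tilde K(x,b)\equiv0$. Moreover $\bar BK-(y-b)K\in\mathcal N$. Hence

$$\bar BF\equiv(y-b)\big(sK+B\bar BK\big)-s(y-b)K\equiv(y-b)^2BK.$$

In particular $\bar BF$ vanishes at $x=a$, so $F'(a)=0$. We may therefore write $F=(y-b)^2B^2f$ with $\deg f\le N-2$. The commutation relation implies $\bar BB^2=B(\bar BB+s)$. Cancelling a factor $B$, we obtain

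$$(\bar BB+s)f-K(\cdot,y)\in\mathcal N. \tag{15}$$

Since $s\,\partial_\lambda w=-(\bar\lambda-\tau\lambda)w$, integration by parts gives

$$\int G(\bar\lambda)f(\lambda)\,\Omega\,d^2\lambda=\int G(\bar\lambda)\,\big[(\bar BB+s)f\big](\lambda)\,w\,d^2\lambda.$$

If $\deg G\le N-2$, then $G$ is orthogonal to $\mathcal N$ and is reproduced by $K$. By Eq. (15) the right side equals $G(y)$. Thus $f$ satisfies Eq. (7), which proves Eq. (14).

For $b=\bar a$, the coefficient of $y^{N-2}$ in $\kappa$ is proportional to the orthogonal polynomial of degree $N-2$ for the weight $\Omega$. Equation (14) therefore also supplies the polynomials sought in Ref. [8].

#### 3. Normalization

Compare the coefficients of $x^Ny^N$ in Eq. (14). On the left, Cramer's rule gives $Z_{N-2}/Z_{N-1}$. On the right, with $c=1/(N-1)!$, the first term contributes $c$, and $\tilde K(x,y)$ has coefficient $c/\mathcal E_0$. The product $\tilde K(x,b)\tilde K(a,y)$ has coefficient

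$$\frac{c}{\mathcal E_0^2}\big[u(a)-\tau p_0v(a)\big]\big[u(b)-\tau q_0v(b)\big]=\frac{c}{\mathcal E_0^2}\Big[\Gamma(a,b)-\frac{\tau^2\mathcal E_0}{s}v(a)v(b)\Big].$$

Using Eq. (12), and evaluating all functions at $(a,b)$, we find

$$\frac{Z_{N-2}}{Z_{N-1}}=c\Big[1-\frac{sK+\tau^2vv}{M_N}\Big]=c\,\frac{M_{N-1}}{M_N}.$$

The last step follows from the sum in Eq. (11). Since $Z_0=M_1=1$,

$$Z_{N-1}=C_N\,M_N(a,b). \tag{16}$$

### C. Eigenvector correlations

Equations (8), (9), (14) and (16) give all the conditional overlaps in closed form. The simplest is $O(z)=w(z)M_N(z,\bar z)$, which is the result of Ref. [10].

For the off-diagonal correlator take $(a,b)=(z_1,\bar z_2)$. Let a subscript $ij$ denote evaluation at $(z_i,\bar z_j)$, and put $\omega=(z_1-z_2)/\sqrt s$. Then Eq. (9) with $m=2$ becomes

$$\boxed{O(z_1,z_2)=-\frac{w(z_1)w(z_2)\,\mathcal E(z_1,\bar z_2)}{|\omega|^4}\Big[\tilde K_{11}\tilde K_{22}-\tilde K_{12}\tilde K_{21}-|\omega|^2\tilde K_{12}K_{21}\Big].} \tag{17}$$

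This holds for every $N\ge2$ and $0\le\tau<1$. The singularities at $\omega=0$ and $\mathcal E_0=0$ are removable, because Eq. (9) is a polynomial times a Gaussian.

The result can be expressed through the density of states alone. Let $\varrho=\pi s\,wK$ and $\tilde\varrho=\pi s\,w\tilde K$, so that $\varrho(x,y)$ is the analytic continuation of $\pi s\,d(z)$. Since $\partial_xw=-pw$, Eq. (11) gives

$$\pi s\,wM_N=\big\{\mathcal E+[2\tau y-(1+\tau^2)x]\,\partial_x+s\tau\,\partial_x^2\big\}\varrho.$$

By Eq. (12), $\Gamma$ would equal $M_N-\mathcal EK$ if its parameters were $(x,y)$ instead of $(a,b)$. Restoring the parameters adds

$$-\frac\tau s\big[(a-x)(uv-\tau vu)+(b-y)(vu-\tau uv)\big].$$

By Eq. (4), $\pi s\,w$ times this expression is $\tau[(a-x)\partial_y+(b-y)\partial_x]\varrho$. Thus

$$\tilde\varrho=\varrho+\frac1{\mathcal E_0}\Big\{s\tau\,\partial_x^2+\big[\tau(y+b)-(1+\tau^2)x\big]\partial_x+\tau(a-x)\,\partial_y\Big\}\varrho. \tag{18}$$

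Finally, $w_{11}w_{22}=e^{-|\omega|^2}w_{12}w_{21}$, so Eq. (17) reads

$$O(z_1,z_2)=-\frac{\mathcal E_0}{\pi^2s^2|\omega|^4}\Big[\tilde\varrho_{11}\tilde\varrho_{22}-e^{-|\omega|^2}\tilde\varrho_{12}\big(\tilde\varrho_{21}+|\omega|^2\varrho_{21}\big)\Big]. \tag{19}$$

Likewise $O(z)=\mathcal E_0\tilde\varrho(z,\bar z)/\pi s$, with $(a,b)=(z,\bar z)$.

### D. Two checks

For $N=2$, direct integration gives $Z_1=1+s+ab$, in agreement with Eq. (16). For $\tau=0$ and $z_2=0$, one has $\mathcal E_0=N$ and $\tilde K=\sum_{j\le N}(xy)^j/j!$. Equation (17) then gives

$$O(z,0)=-\frac{Ne^{-|z|^2}}{\pi^2|z|^4}\sum_{j=2}^N\frac{|z|^{2j}}{j!},$$

which is the expression derived by recursion in Ref. [2].

## IV. The limit of large $N$

### A. The density of states as a probability

For $z=X+iY$, the numbers $\pi s\,w(z)|H_j(z)|^2/j!$ sum to one by Eq. (5). They are therefore the distribution of a random integer $n$, and $\varrho(z,\bar z)=\mathrm{Prob}(n<N)$. Its generating function is

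$$\langle r^n\rangle=\sqrt{\frac{s}{1-\tau^2r^2}}\;\exp\Big[\frac{(r-1)X^2}{(1+\tau)(1+\tau r)}+\frac{(r-1)Y^2}{(1-\tau)(1-\tau r)}\Big]. \tag{20}$$

The Cauchy–Schwarz inequality, applied to the terms $j<N$ and to the terms $j\ge N$, gives

$$|\varrho(z,\bar z')|\le e^{|z-z'|^2/2s},\qquad |1-\varrho(z,\bar z')|^2\le e^{|z-z'|^2/s}\,[1-\varrho(z,\bar z)][1-\varrho(z',\bar z')]. \tag{21}$$

Local limits are taken in the variables $x=z_0+\sqrt s\,\nu\xi$ and $y=\bar z_0+\sqrt s\,\bar\nu\eta$, with $|\nu|=1$. The values belonging to $(a,b)$ are denoted $(\xi_0,\eta_0)$. By the first bound in Eq. (21), the functions $\varrho$ form a normal family in $(\xi,\eta)$. Pointwise convergence for $\eta=\bar\xi$ thus implies locally uniform convergence on $\mathbb C^2$, with all derivatives.

Equations (18) and (19) then pass to the limit away from the zeros of their denominators. Since the correlators are entire when $z_i$ and $\bar z_i$ are treated as independent, Cauchy's formula extends the convergence across these zeros. So only the limit of $\mathrm{Prob}(n<N)$ is needed in each regime.

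### B. The bulk

Fix $0<\delta<1$ and suppose $\mathcal E(z_i,\bar z_i)\ge\delta Ns$ for $i=1,2$. We show that there are constants $c,C>0$, depending only on $\delta$, such that for $Ns\ge C$

$$O(z_1)=\frac{\mathcal E(z_1,\bar z_1)}{\pi s}\big[1+\mathcal O(e^{-cNs})\big], \tag{22}$$

$$O(z_1,z_2)=-\frac{\mathcal E(z_1,\bar z_2)}{\pi^2|z_1-z_2|^4}\Big[1-(1+|\omega|^2)e^{-|\omega|^2}\Big]\Big[1+\mathcal O\big((1+|\omega|^2)e^{-cNs}\big)\Big]. \tag{23}$$

The error estimates are uniform in $\tau$ and in the separation.

The hypothesis means $X^2/(1+\tau)^2+Y^2/(1-\tau)^2\le(1-\delta)N$. Take $r=1+\epsilon$ in Eq. (20), with $\epsilon=\delta(1-\tau)/4$. The prefactor is less than 2, the exponent is at most $N\epsilon(1-3\delta/4)$, and $\log r\ge\epsilon(1-\delta/8)$. Markov's inequality gives

$$1-\varrho(z,\bar z)\le2e^{-\delta^2Ns/16}.$$

For $Ns\ge C$, points within a bounded multiple of $\sqrt s$ of $z_i$ satisfy the hypothesis with $\delta/2$. In this neighborhood, $1-\varrho(z,\bar z)\le\varepsilon:=2e^{-\delta^2Ns/64}$.

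Apply Cauchy's estimate to Eq. (21), on disks of radius $\sqrt s/(1+|\omega|)$. Each derivative costs a factor $\mathcal O((1+|\omega|)/\sqrt s)$. The coefficients of the first derivatives in Eq. (18) are $\mathcal O(s\sqrt N+|z_1-z_2|)$. The term in braces, applied to $\varrho$ at $(z_i,\bar z_j)$, is therefore $\mathcal O\big((Ns+|\omega|^2)\,\varepsilon\,e^{|z_i-z_j|^2/2s}\big)$. The denominator is bounded below, because

$$\mathrm{Re}\,\mathcal E(z_1,\bar z_2)=\frac{\mathcal E(z_1,\bar z_1)+\mathcal E(z_2,\bar z_2)}{2}+\frac{1+\tau^2}{2}|\omega|^2\ge\delta Ns+\frac{|\omega|^2}{2}. \tag{24}$$

Hence both $\varrho_{ij}$ and $\tilde\varrho_{ij}$ equal $1+\mathcal O(\varepsilon e^{|z_i-z_j|^2/2s})$. This proves Eq. (22), and Eq. (23) for $|\omega|\ge1$.

For $|\omega|<1$, let $z_i$ and $\bar z_i$ vary independently by $\mathcal O(\sqrt s)$. This changes $\mathcal E_0$ by only $\mathcal O(\sqrt{Ns})$, so the same estimates hold. The bracket in Eq. (19) and its limit are both analytic and divisible by $\omega^2\bar\omega^2$. By the maximum principle they differ by $\mathcal O(\varepsilon|\omega|^4)$, which completes the proof.

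### C. The edge

Let $\tau$ be fixed and take a boundary point $z_0=\sqrt N(e^{i\theta}+\tau e^{-i\theta})$. Define the outward normal $\nu$ and an amplitude $g>0$ by

$$g\,\nu=\sqrt{Ns}\,(e^{i\theta}-\tau e^{-i\theta}).$$

Put $t=\xi+\eta$ and $t_0=\xi_0+\eta_0$. Then $\mathcal E_0=-gt_0+\mathcal O(1)$, and the operator in braces in Eq. (18) is $-g\,\partial_\xi+\mathcal O(1)$.

By Eq. (20), $n$ has mean $N+gt/s+\mathcal O(1)$ and variance $g^2/s^2+\mathcal O(\sqrt N)$. The logarithm of $\langle r^n\rangle$ is analytic and $\mathcal O(N)$ near $r=1$, so $n$ is asymptotically Gaussian. With $\Phi$ and $\varphi$ the standard normal distribution function and density,

$$\frac{\mathcal E_0}{g}\to-t_0,\qquad \varrho\to\Phi(-t),\qquad \tilde\varrho\to\Phi(-t)-\frac{\varphi(t)}{t_0}. \tag{25}$$

Substitution in Eq. (19) gives the limit of $s^2O(z_1,z_2)/g$. It depends on neither $\tau$ nor $\theta$.

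### D. Weak non-Hermiticity

Now let $\tau\to1$. Take $\nu=1$ and $z_0=(1+\tau)\sqrt N\,x_0$ with $x_0$ real, and suppose that

$$Ns(1-x_0^2)\to\gamma,\qquad (1-\tau)\,x_0\sqrt{Ns}\to g,$$

both limits being finite. Then

$$\mathcal E_0\to\gamma-g(\xi_0+\eta_0)+(\xi_0-\eta_0)^2,\qquad \tilde\varrho\to\varrho+\frac{1}{\mathcal E_0}\Big\{\partial_\xi^2+(\eta+\eta_0-2\xi-g)\partial_\xi+(\xi_0-\xi)\partial_\eta\Big\}\varrho. \tag{26}$$

Set $r=e^{-ks}$ in Eq. (20), with $k$ imaginary, and use

$$\frac{(1+\tau)(r-1)}{1+\tau r}=-ks+\frac{1-\tau}{2(1+\tau)}k^2s^2+\frac{k^3s^3}{12}\,[1+o(1)],\qquad \frac{1-\tau}{1-\tau r}\to\frac1{1+2k}.$$

We find that $\langle e^{-ks(n-N)}\rangle$ tends to

$$\psi(k)=\frac{1}{\sqrt{1+2k}}\exp\Big[k\gamma-kg(\xi+\eta)+\frac{k(\xi-\eta)^2}{1+2k}+g^2\Big(\frac{k^2}2+\frac{k^3}3\Big)\Big].$$

Thus $s(n-N)$ converges in distribution. The limit has no atoms, since $\psi$ decays along the imaginary axis, and its Laplace transform is $\psi$ for $\mathrm{Re}\,k>-1/2$. Inversion gives

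$$\varrho\to\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\psi(k)\,\frac{dk}{k}. \tag{27}$$

Equations (19), (26) and (27) give the limit of $s^2O(z_1,z_2)$. The choice $x_0=1$, $1-\tau\sim N^{-1/3}$ is the weak edge regime of Bender [16].

The choice $|x_0|<1$, $1-\tau\sim N^{-1}$ is the bulk regime of Fyodorov, Khoruzhenko and Sommers [17]. There $g=0$; write $\gamma=h^2$, and now let $t=-i(\xi-\eta)$ and $t_0=-i(\xi_0-\eta_0)$. The function $\psi$ is the Laplace transform of $(G+t)^2-h^2$, with $G$ standard normal. The operator in Eq. (26) becomes $-\partial_t^2-(t+t_0)\partial_t$. Hence

$$\mathcal E_0\to h^2-t_0^2,\qquad \varrho\to\Phi(t+h)-\Phi(t-h),\qquad \tilde\varrho\to\Phi(t+h)-\Phi(t-h)+\frac{\varphi(t+h)}{h+t_0}+\frac{\varphi(t-h)}{h-t_0}. \tag{28}$$

## V. Harmonic potentials

We next consider the complex matrix models

$$P(J)\propto\exp\Big[-\mathrm{Tr}\,JJ^\dagger-N\sum_\alpha U\big(\lambda_\alpha/\sqrt N\big)\Big],$$

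familiar from the theory of Laplacian growth [18]. Two assumptions are made.

1. The probability density $d(\sqrt Nz)$ converges weakly to $1/\pi$ times the indicator function of a compact set $S$.
2. In the interior of $S$, $U$ is harmonic and $d(\sqrt Nz)=1/\pi+\mathcal O(1/N)$ locally uniformly.

Both hold if $U$ is smooth, $|z|^2+U(z)\ge(2+\epsilon)\log|z|$ at infinity, and $U$ is harmonic near the support $S$ of the equilibrium measure [19,20].

Choose an integer $R$ such that $S$ lies in $|z|^2<R$. Let $\mathcal D$ be the part of the disk $|\lambda|^2<RN$ outside $\sqrt NS$, and define

$$\mathcal E_S(x,y)=(RN-xy)\exp\Big[-\frac1\pi\int_{\mathcal D}\frac{d^2\lambda}{(x-\lambda)(y-\bar\lambda)}\Big]. \tag{29}$$

This is independent of $R$. It is the reciprocal of the interior exponential transform of $\sqrt NS$, in the sense of Gustafsson and Putinar [21].

We prove that **Eqs. (22) and (23) hold with $s=1$, with $\mathcal E$ replaced by $\mathcal E_S$, and with relative error $o(1)$.** The error is uniform for $z_i/\sqrt N$ in a compact subset of the interior of $S$.

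The proof is a comparison with Ginibre's ensemble of size $RN$, whose quantities carry a superscript $0$. By compactness we may assume that $z_1/\sqrt N$ and $z_2/\sqrt N$ converge. Let $\mathcal B$ be $\sqrt N$ times a union of small disjoint disks centered on the one or two limit points.

### A. Comparison of kernels

The eigenvalues form a determinantal process whose kernel $\mathcal K$ is an orthogonal projection on $L^2(\mathbb C)$. Near $\mathcal B$ the potential is the real part of an analytic function. After a change of phase, which affects no determinant, every function in the range of $\mathcal K$ is there $e^{-|\lambda|^2/2}$ times an analytic function.

Let $\mathcal K_\infty(\lambda,\mu)=\pi^{-1}e^{\lambda\bar\mu-|\lambda|^2/2-|\mu|^2/2}$. Let $F_\mu$ be $\mathcal K_\infty(\cdot,\mu)$ restricted to $|\lambda-\mu|<\epsilon\sqrt N$, with $\epsilon$ small. By the mean value property, the scalar product of $F_\mu$ with any such function is $1-e^{-\epsilon^2N}$ times its value at $\mu$. Hence

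$$\|\mathcal K(\cdot,\mu)-F_\mu\|^2=\pi^{-1}-d(\mu)+\mathcal O(e^{-\epsilon^2N})=\mathcal O(1/N).$$

Taking scalar products gives $\mathcal K=\mathcal K_\infty+\mathcal O(N^{-1/2})$ near $\mathcal B\times\mathcal B$. The same is true of $\mathcal K^0$.

Conditioning on eigenvalues at $z_1$ and $z_2$ replaces $\mathcal K$ by the projection $\mathcal K'$ onto the functions in its range that vanish at both points. This kernel is a $3\times3$ determinant of values of $\mathcal K$, divided by $R_2$. For $|z_1-z_2|\ge1$ the denominator is bounded below. For closer points, remove the Gaussian factors centered on $z_1$ and replace the row and column of $z_2$ by divided differences. Cauchy's estimate controls these, and the new denominator is again bounded below.

It follows that $R_2/R_2^0\to1$. Since $\mathcal K'$ vanishes at $z_1$ and $z_2$, Schwarz's lemma gives on $\mathcal B\times\mathcal B$

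$$|\mathcal K'(\lambda,\mu)|\le C\chi(\lambda)\chi(\mu),\qquad |\mathcal K'-\mathcal K'^{\,0}|(\lambda,\mu)\le CN^{-1/2}\chi(\lambda)\chi(\mu), \tag{30}$$

where $\chi(\lambda)=\min(1,|\lambda-z_1|,|\lambda-z_2|)$.

### B. Comparison of determinants

Equation (6) remains valid with $s=1$. Put $f(\lambda)=[(z_1-\lambda)(\bar z_2-\bar\lambda)]^{-1}$. Then

$$O(z_1,z_2)=-\frac{R_2(z_1,z_2)}{|z_1-z_2|^2}\det(1+A),\qquad A=|f|^{1/2}\,\mathcal K'\,f|f|^{-1/2}.$$

Write $\det(1+A)=e^{\mathrm{Tr}A}\det_2(1+A)$. The regularized determinant $\det_2$ is Lipschitz on bounded sets in the Hilbert–Schmidt norm $\|\cdot\|_2$ [22]. We use three estimates.

First, $\|A\|_2=\|\mathcal K'|f|\mathcal K'\|_2$ is bounded, and so is $\|A^0\|_2$. Indeed, the unit disks about $z_1$ and $z_2$ contribute at most $\int|f|\,\mathcal K'(\lambda,\lambda)\,d^2\lambda$ over these disks. The rest contributes at most the square root of $\int|f|^2\mathcal K'(\lambda,\lambda)\,d^2\lambda$ over their complement. Both are $\mathcal O(1)$, by Eq. (30) and the bound $|f|\le C/N$ outside $\mathcal B$.

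Second, $\int|f|\,\mathcal K'(\lambda,\lambda)\,d^2\lambda=\mathcal O(\log N)$. Restricting $A$ to $\mathcal B\times\mathcal B$ therefore changes it by $\mathcal O(\sqrt{\log N/N})$ in Hilbert–Schmidt norm. By Eq. (30), the restrictions of $A$ and $A^0$ differ by $\mathcal O(N^{-1/2}\log N)$, both in this norm and in their traces. Thus $\det_2(1+A)-\det_2(1+A^0)\to0$.

Third, $\det_2(1+A^0)$ stays away from zero. Equation (23) gives $|\det(1+A^0)|\ge cN/(1+|z_1-z_2|^2)$. Since $\mathcal K'^{\,0}(\lambda,\lambda)\le\min(1/\pi,\,C\chi^2)$, we also have

$$|\mathrm{Tr}A^0|\le\log\frac{N}{1+|z_1-z_2|^2}+C.$$

Together these estimates show that $O/O^0=e^{\mathrm{Tr}A-\mathrm{Tr}A^0}[1+o(1)]$. Only the exterior of $\mathcal B$ contributes to the difference of traces in the limit. There, conditioning changes the density by a total mass of at most two, while $Nf$ is bounded. Assumption 1 then gives

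$$\mathrm{Tr}A-\mathrm{Tr}A^0=-\frac1\pi\int_{\mathcal D}f\,d^2\lambda+o(1).$$

This proves the claim for $O(z_1,z_2)$. For $O(z)$ the argument is the same, with $z_2=z_1$ in $f$, conditioning on one point, and $d(z)$ as the prefactor.

## VI. Summary and discussion of the results

### A. Girko's ensemble

The main result is Eq. (17), or equivalently Eqs. (18) and (19). The limits of the density of states rederived in Sec. IV are known [15–17], as is the diagonal overlap [10,11]. The off-diagonal expressions for $\tau\ne0$ at finite $N$, at the edge and at weak non-Hermiticity are, to my knowledge, new.

Equation (23) proves the macroscopic formula of Refs. [2,12,13] and extends it to all separations. For matrix elements of variance $1/N$, in the normalization of Ref. [2], its limit for $z_1\ne z_2$ inside the ellipse is

$$-\frac{(1-\tau^2)^2-(1+\tau^2)z_1\bar z_2+\tau(z_1^2+\bar z_2^2)}{\pi^2(1-\tau^2)\,|z_1-z_2|^4}.$$

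The preprint of Ref. [2] has the prefactor $(1-\tau)^2$ where this expression has $(1-\tau^2)^{-1}$.

At the edge, Eq. (25) reproduces the Ginibre limit of Ref. [6], multiplied by $g/s^2$. The same independence of $\tau$ holds for every $m$ in Eqs. (8) and (9), in the bulk and at the edge, once each density is measured in units of $s$ and the common amplitude is removed. The reason is that $w\kappa$ is expressed through $\varrho$ and $\tilde\varrho$ by Eq. (14), and the terms $\tau x^2$ and $\tau y^2$ in $w$ cancel from the determinants. This confirms the conjecture of Ref. [6] for Girko's ensemble.

### B. Harmonic potentials

The dependence on microscopic separations is the same for all the potentials of Sec. V. The amplitude is not: it depends on the whole shape of $S$, through Eq. (29). For a disk, $\mathcal E_S=N-xy$, which is the factor found by Chalker and Mehlig. For the annulus $c\le|z|^2\le1+c$,

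$$\mathcal E_S=\big[(1+c)N-xy\big]\Big(1-\frac{cN}{xy}\Big).$$

In Girko's ensemble the corresponding polynomial $\mathcal E$ already appears at finite $N$. This parallels the relation between mixed resolvents and the spectral curve in the two-matrix model [23].

## VII. Implications

Overlaps govern the response of eigenvalues to perturbations [2]. Let $J=J_1\cos\theta+J_2\sin\theta$, with $J_1$ and $J_2$ drawn independently from the ensemble (1). At $\theta=0$, the average of $\dot\lambda_\alpha\overline{\dot\lambda_\beta}$ over $J_2$ is $O_{\alpha\beta}$. The velocity covariance of two eigenvalues at given positions is thus $O(z_1,z_2)/R_2(z_1,z_2)$.

Take two bulk points on the real axis, with $|\omega|\gg1$ and $Ns\gg\log N$. By Eqs. (23) and (24), the covariance is asymptotically

$$-\frac{\mathcal E(z_1,z_1)+\mathcal E(z_2,z_2)}{2|\omega|^4}-\frac{1+\tau^2}{2|\omega|^2}.$$

The inverse fourth power gives way to an inverse square at $|\omega|\sim\sqrt{Ns}$. In Ginibre's ensemble this scale is the size of the spectrum. As $\tau\to1$, the spectrum has length of order $\sqrt{N/s}$ in the same units, and the inverse square law covers most of it.

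## VIII. Conclusions

The mean overlaps of left and right eigenvectors in Girko's ensemble have been calculated exactly, for all $N$ and $\tau$ and with any number of eigenvalues fixed. They follow from a rank-two modification of the Hermite kernel, and hence from the density of states. This gives the off-diagonal correlator in the bulk, at the edge, and in both regimes of weak non-Hermiticity. For harmonic potentials, the bulk correlators have been obtained to leading order in terms of the exponential transform. Higher moments of the overlaps, real matrices, and the edge for general potentials have not been treated here.
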